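\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Optimal bounds for empirical averages of\\ nonreversible Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee showed that the empirical averages of a Markov chain converge on the time scale $\tau$, the reciprocal of the second-smallest singular value of the generator. We find the largest $L^2$ error that is possible after $n$ steps. Once $\tau$ exceeds a universal constant, the worst case is a deterministic rotation up to time about $2.92\tau$, and a reversible chain from then on. In continuous time this holds with no condition on $\tau$. We also obtain the optimal lower bound up to time $\tau$, a lower bound at every individual time that rotations match within a factor $\sqrt3$, and the optimal asymptotic constant in the lower bound over a window of times.
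\end{abstract}

\section{Introduction}
\subsection{Setting}
Consider a Markov chain $X_0,X_1,\ldots$ with finitely many states and transition matrix $P$, started from an invariant distribution $\mu$ of full support. Write $\ip{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, and $H$ for the space of real functions with mean zero. Put $L:=I-P$. Following Chatterjee~\cite{chatterjee}, the spectral gap and the relaxation time are
\[
\gamma:=\min_{f\in H,\,\|f\|=1}\|Lf\|,\qquad \tau:=1/\gamma .
\]
We assume throughout that $1\le\tau<\infty$. Every lazy irreducible chain satisfies this. The worst-case error $\Delta_n$ of an empirical average is given by
\[
n^2\Delta_n^2:=\max_{g\in H,\,\|g\|=1}V_n(g),\qquad V_n(g):=\E\biggl(\sum_{k=0}^{n-1}g(X_k)\biggr)^2 .
\]
Expanding the square gives $V_n(g)=\ip{\Phi_n(P)g,g}$, where
\begin{equation}\label{phi}
\Phi_n(z):=n+2\sum_{k=1}^{n-1}(n-k)z^k=n\,\frac{1+z}{1-z}-\frac{2z(1-z^n)}{(1-z)^2}.
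\end{equation}

\subsection{Main results}
The main theorem of \cite{chatterjee} consists of the three inequalities
\begin{equation}\label{old}
\Delta_n\le\sqrt{\frac{4\tau}{n}},\qquad
\Delta_n\ge\frac1{132}\ \text{ for } n\le\frac\tau3,\qquad
\max_{n\le k\le 2n}\Delta_k\ge\frac{\tau}{2n+3\tau}.
\end{equation}
We give a sharp form of each. Define $\theta\in(0,\pi/3]$ by $2\sin(\theta/2)=\gamma$, and let
\[
R_n:=\biggl(\frac{2\tau-1}{n}-\frac{2\tau(\tau-1)}{n^2}\bigl(1-(1-\gamma)^n\bigr)\biggr)^{1/2},
\qquad
C_n:=\frac{2\tau}{n}\Bigl|\sin\frac{n\theta}{2}\Bigr| .
\]
Every reversible chain has $\Delta_n=R_n$ for all $n$. The deterministic rotation of $\Z/N\Z$ has $\theta=2\pi/N$ and $\Delta_n=C_n$ for all $n$ (see Section~\ref{examples}). Our first theorem identifies these two as the worst cases.

\begin{thm}\label{upper}
There is a universal constant $\tau_0$ such that if $\tau\ge\tau_0$, then
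\begin{equation}\label{up1}
\Delta_n\le\max\{C_n,R_n\}\quad\text{for all } n\ge1 .
\end{equation}
Moreover, for every $\tau\ge1$,
\begin{align}
\Delta_n&\le C_n &&\text{for } n\le2\tau,\label{up2}\\
\Delta_n&\le R_n &&\text{for } n\ge4\tau,\label{up3}\\
\Delta_n&\le\sqrt{2\tau/n} &&\text{for all } n\ge 1.\label{up4}
\end{align}
\end{thm}

The maximum in \eqref{up1} passes from $C_n$ to $R_n$ at $n=(t_*+o(1))\tau$ as $\tau\to\infty$, where $t_*=2.92222\ldots$ is the solution in $[2.9,3]$ of
\begin{equation}\label{tstar}
t-1+e^{-t}=1-\cos t .
\end{equation}
After that time the bound is attained for every $\tau$. Before it, the bound is attained whenever $2\pi/\theta$ is an integer. The constant $2$ in \eqref{up4} cannot be lowered, since $nR_n^2\to2\tau-1$.

For lower bounds the two examples exchange roles.

\begin{thm}\label{lower}
For every $\tau\ge1$,
\begin{align}
\Delta_n&\ge R_n &&\text{for } n\le\tau+3/2,\label{low1}\\
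\Delta_n&\ge C_n/\sqrt3 &&\text{for all } n\ge1.\label{low2}
\end{align}
Moreover, as $\tau\to\infty$ and $n/\tau\to\infty$, uniformly over all chains,
\begin{equation}\label{low3}
\max_{n\le k\le n+7\tau}\Delta_k\ge(2-o(1))\frac{\tau}{n}.
\end{equation}
\end{thm}

Reversible chains attain \eqref{low1}. Since $R_n^2\ge1-n/(3\tau)$, it raises the constant $1/132$ in \eqref{old} to $0.94$. Inequality \eqref{low2} needs no maximum over a window, and rotations match it up to the factor $\sqrt3$ at every time. Rotations also show that the constant $2$ in \eqref{low3} is optimal. One might hope for $\Delta_n\ge\min\{C_n,R_n\}$ as a counterpart of \eqref{up1}, but Section~\ref{four} shows that this is false.

Two points remain unsettled. We do not compute $\tau_0$, and we do not know whether \eqref{up1} holds when $\tau<\tau_0$ and $2\tau<n<4\tau$. Also, we do not determine the exact best lower bound at a single time $n>\tau+3/2$.

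\subsection{Relation to continuous time}
The proof of Theorem~\ref{upper} uses only that $P$ is a contraction with $\|Lf\|\ge\gamma\|f\|$ on $H$. It therefore applies on any state space, and $\tau$ may be replaced by any larger number. In particular, a chain with relaxation time below $1$ is covered by taking $\tau=1$. In continuous time the constant $\tau_0$ disappears.

\begin{thm}\label{cont}
Let $(X_s)_{s\ge0}$ be a stationary Markov process on an arbitrary state space, with strongly continuous semigroup $e^{-s\mathcal L}$ on $L^2(\mu)$. Suppose that $\|f\|\le\tau\|\mathcal Lf\|$ for all mean zero $f$ in the domain of $\mathcal L$. Then for $g\in H$, $T>0$ and $t:=T/\tau$,
\[
\E\biggl(\frac1T\int_0^Tg(X_s)\,ds\biggr)^2\le\frac{2}{t^2}\max\{1-\cos t,\ t-1+e^{-t}\}\,\|g\|^2\le\frac{2\tau}{T}\|g\|^2 .
\]
For every $\tau$ and $T$, the first inequality is attained by some process and some $g\neq0$.
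\end{thm}

\subsection{Related works}
The closest work after \cite{chatterjee} is that of Xu~\cite{xu}, who extends \eqref{old} to general state spaces and to continuous time. In continuous time, Xu obtains the variance bound $2/t+4/t^2$, the short-time constant $1/36$, and the window bound $1/(\frac32t+3)$. The variance bound $2/t$ is stated by Eberle and L\"orler~\cite{el1}, but Xu reports being unable to find a proof of it. Theorem~\ref{cont} supplies one. Xu also points to rotations as an obstacle to lower bounds at a single time. By \eqref{low2}, $\Delta_n$ can vanish only at the times when a rotation with the same gap has zero error.

The same gap controls the relaxation time of the averaged semigroup~\cite{el2}, and it yields Bernstein inequalities for bounded functions, by the work of Huang and Li~\cite{huangli} and Zhu~\cite{zhu}.

If $P$ is normal, Theorem~\ref{upper} is a statement about the maximum of $\Re\Phi_n$ on the lens $\{|z|\le1,\ |1-z|\ge\gamma\}$. For general $P$, the theory of spectral sets compares $\|\Phi_n(P)\|$ with the maximum of $|\Phi_n|$ on the lens, at the cost of a constant factor~\cite{bbc,cg}. This cannot give sharp bounds. We use instead an exact identity (Lemma~\ref{key}), which is modelled on one step of the Schur--Nevanlinna algorithm. Several other ingredients are classical. Lemma~\ref{ptolemy} rests on a case of Ptolemy's inequality. The univalence of $\Phi_n$ goes back to Egerv\'ary~\cite{egervary}. The simultaneous use of forward and backward martingales is an idea of Lyons and Zheng~\cite{lz}.

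\section{Examples}\label{examples}
In all three examples $P$ is normal. Hence $n^2\Delta_n^2$ is the maximum of $\Re\Phi_n(z)$ over the eigenvalues $z$ of $P$ on mean zero functions. Note from \eqref{phi} that
\[
n^2R_n^2=\Phi_n(1-\gamma),\qquad n^2C_n^2=\Re\Phi_n(e^{\I\theta}).
\]

\subsection{Reversible chains}
The eigenvalues lie in $[-1,1-\gamma]$ and include $1-\gamma$. The polynomial $\Phi_n$ is at most $\Phi_n(0)$ on $[-1,0]$ and is nondecreasing on $[0,1]$. So $\Delta_n=R_n$.

\subsection{Rotations of the discrete circle}
Let $X_{k+1}=X_k+1$ on $\Z/N\Z$, with $N\ge6$. Then $\theta=2\pi/N$ and
\[
n\Delta_n=\max_{1\le j\le N/2}\frac{|\sin(n\pi j/N)|}{\sin(\pi j/N)}.
\]
We claim that $j=1$ attains the maximum, so that $\Delta_n=C_n$. By periodicity and symmetry in $n$, it suffices to consider $1\le n\le N/2$. The function $|\sin nx|/\sin x$ is nonincreasing on $(0,\pi/2n]$, and on $[\pi/2n,\pi/2]$ it is at most its value $1/\sin(\pi/2n)$ at the left endpoint. Since $\pi/N\le\pi/2n$, the claim follows.

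\subsection{A lazy walk on four points}\label{four}
On $\Z/4\Z$, step to the right with probability $2/n$ and otherwise stay put. The nonzero eigenvalues of $nL$ are $2\pm2\I$ and $4$, so $n/\tau=2\sqrt2$. Also $n^{-2}\Phi_n(1-\zeta/n)\to2(\zeta-1+e^{-\zeta})/\zeta^2$ as $n\to\infty$. Therefore
\[
\Delta_n^2\to\frac{2-e^{-2}\sin2}{4}\approx0.4692,\qquad R_n^2\to0.4718\ldots,\qquad C_n^2\to0.4878\ldots .
\]
Thus $\Delta_n<\min\{C_n,R_n\}$ can occur with $\tau$ arbitrarily large.

\section{Proofs}
\subsection{Two lemmas}
Put $\lambda:=1-\gamma$. On the unit circle $\T$, write
\[
w:=|1-z|^2,\qquad \psi(z):=\frac{w-\gamma^2}{|\lambda-z|^2}=\frac{w-\gamma^2}{\lambda w+\gamma^2}.
\]
For $h\in H$, let $\nu_h$ be the spectral measure on $\T$ of the stationary sequence $h(X_k)$. If $\varphi$ is analytic near the closed unit disk and has real Taylor coefficients, then
\begin{equation}\label{spec}
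\ip{\varphi(P)h,h}=\int\Re\varphi\,d\nu_h .
\end{equation}

\begin{lmm}\label{linear}
Let $a:=\gamma^2/(1+\gamma)$. For every $h\in H$,
\[
\int\frac{w-\gamma^2}{w+a}\,d\nu_h\ge0\qquad\text{and}\qquad\int\psi\,d\nu_h\ge0 .
\]
\end{lmm}
\begin{proof}
For $j\in\{0,1\}$, let $\varphi(z):=(1-z-\gamma z^j)/(1-z+\gamma z^j)$. The denominator is $1+\gamma-z$ or $1-\lambda z$, and has no zero in the closed disk. So $h=(L+\gamma P^j)f$ for some $f\in H$, and
\[
\ip{\varphi(P)h,h}=\|Lf\|^2-\gamma^2\|P^jf\|^2\ge0 .
\]
On $\T$, the real part of $\varphi$ is $(w-\gamma^2)/((1+\gamma)(w+a))$ if $j=0$, and $\psi$ if $j=1$. Now apply \eqref{spec}.
\end{proof}

Call a real polynomial $\Phi$ \emph{good} if $\ip{\Phi(P)g,g}\le\Phi(\lambda)\|g\|^2$ for all $g\in H$. Good polynomials form a convex cone, and $\Delta_n\le R_n$ exactly when $\Phi_n$ is good.

\begin{lmm}\label{key}
Let $\Phi(z)=\sum_{k=0}^dp_kz^k$ be real, with $d\ge1$ and $p_1\ge\cdots\ge p_d>0$. If $\lambda=0$, assume that these inequalities are strict. Put $\beta:=\gamma\Phi'(\lambda)>0$ and define polynomials
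\[
G(z):=\Phi(\lambda)-\Phi(z),\qquad b(z):=\frac{G(z)}{\lambda-z},\qquad B(z):=\frac{\beta-\gamma b(z)}{\lambda-z}.
\]
Then $b$ has no zero in the closed unit disk. For $g\in H$, $f:=b(P)g$ and $h:=G(P)g$, we have
\begin{equation}\label{identity}
2\beta\ip{G(P)g,g}=\|Lf\|^2-\gamma^2\|f\|^2+\int\Bigl(2\Re\frac Bb-1\Bigr)d\nu_h .
\end{equation}
In particular, $\Phi$ is good if there is a constant $\kappa\ge1/(2\beta)$ such that
\begin{equation}\label{criterion}
\Re G\ge\kappa\psi|G|^2\quad\text{on }\T .
\end{equation}
\end{lmm}
\begin{proof}
The coefficients $b_j=\sum_{i\ge0}p_{j+1+i}\lambda^i$ of $b$ satisfy $b_0>\cdots>b_{d-1}>b_d=0$. Hence $(1-z)b(z)=\sum_{j=1}^d(b_{j-1}-b_j)(1-z^j)$ has positive real part on the closed disk except at $z=1$. Also $b(1)>0$. This proves the first claim.

Next, $h=Lf-\gamma f$ and $(B/b)(P)h=\beta g-\gamma f$. By \eqref{spec}, the integral in \eqref{identity} equals
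\[
2\ip{\beta g-\gamma f,h}-\|h\|^2=2\beta\ip{g,h}-\|h+\gamma f\|^2+\gamma^2\|f\|^2 ,
\]
which gives \eqref{identity}. Finally, $B/b=\beta/G-\gamma/(\lambda-z)$, so on $\T$,
\[
2\Re(B/b)-1=2\beta\Re(1/G)-\psi .
\]
Under \eqref{criterion} this is at least $(2\beta\kappa-1)\psi$, whose integral is nonnegative by Lemma~\ref{linear}.
\end{proof}

\subsection{Proof of Theorem \ref{upper}: the bounds valid for all $\tau$}
The case $n=1$ is trivial, so let $n\ge2$.

\begin{proof}[Proof of \eqref{up3}]
Apply Lemma~\ref{key} to $\Phi_n$, and put $A:=b-B=\sum_jA_jz^j$. Since $2\Re(B/b)-1=(|B|^2-|A|^2)/|b|^2$, it suffices by \eqref{identity} to show that $|B|\ge|A|$ on $\T$.

The definition of $B$ gives $(1-z)B=\beta-\gamma A$, and in particular $\beta=\gamma A(1)$. To compute $A$, let $U$ be the backward shift $p\mapsto(p-p(0))/z$ on polynomials. The map $p\mapsto(p(\lambda)-p)/(\lambda-z)$ is $U(1-\lambda U)^{-1}$. Therefore $A=(1-U)(1-\lambda U)^{-1}b$, and
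\[
(1-U)A=(1-\lambda U)^{-2}(1-U)^2U\Phi_n=(1-\lambda U)^{-2}(2z^{n-2}).
\]
That is, $A_{j-1}-A_j=2(n-j)\lambda^{n-j-1}$ for $1\le j\le n-1$, and $A_j=0$ for $j\ge n-1$. Let $J$ be a random variable on $\{1,\ldots,n-1\}$ with probabilities proportional to these differences. Then $(1-z)A=A_0(1-\E z^J)$ and $A(1)=A_0\E J$. So at all but finitely many points of $\T$,
\[
\frac BA=\gamma\biggl(\frac{\E J}{1-\E z^J}-\frac1{1-z}\biggr).
\]
We have $\Re(1-\zeta)^{-1}\ge1/2$ for $|\zeta|\le1$, $\zeta\neq1$, with equality when $|\zeta|=1$. Hence $\Re(B/A)\ge\gamma(\E J-1)/2$.

The law on $\{1,2,\ldots\}$ with weights proportional to $i\lambda^{i-1}$ has mean $2\tau-1$. The law of $n-J$ is obtained from it by conditioning on $i\le n-1$, which can only lower the mean. So $\E J-1\ge n-2\tau\ge2\tau$, and $|B/A|\ge1$. Continuity takes care of the exceptional points.
\end{proof}

\begin{proof}[Proofs of \eqref{up2} and \eqref{up4}]
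On $\T$ we have $\Re\Phi_n=|1-z^n|^2/w=:u(w)$. This is a polynomial in $w$ of degree $n-1$, with zeros $w_j=4\sin^2(\pi j/n)$, $1\le j\le n-1$. Let $\bar w:=4\sin^2(\pi/2n)\ge8/n^2$. On $[0,\bar w]$, the function $-u'/u=\sum_j(w_j-w)^{-1}$ is increasing. Its value at $0$ is $(n^2-1)/12$. Its value at $\bar w$ is $1/\bar w$, because $wu(w)$ attains its maximum $4$ there. Thus
\begin{equation}\label{logder}
n^2/16\le-u'/u\le1/\bar w\quad\text{on }[0,\bar w].
\end{equation}
For $\alpha>0$, put $q_\alpha(w):=(w+\alpha)u(w)$. Then
\begin{equation}\label{beyond}
q_\alpha(w)\le4+4\alpha/w\le q_\alpha(\bar w)\quad\text{for }\bar w\le w\le4 .
\end{equation}
Fix $g\in H$ with $\|g\|=1$, so that $V_n(g)=\int u\,d\nu_g$.

Suppose that $n\le2\tau$. Then $a<\gamma^2\le\bar w/2$, and \eqref{logder} gives $q_a'(\gamma^2)\ge0$. The zeros of $u'$ interlace those of $u$, so $-u''/u'\le-u'/u\le1/\bar w$ on $[0,\bar w]$. Hence $q_a''=2u'+(w+a)u''\le0$ there. So $q_a$ lies below its tangent at $\gamma^2$ on $[0,\bar w]$. The tangent is nondecreasing, so by \eqref{beyond} the same holds on $[0,4]$. Dividing by $w+a$, we get
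\[
u(w)\le u(\gamma^2)-(\gamma^2+a)|u'(\gamma^2)|\,\frac{w-\gamma^2}{w+a}.
\]
By Lemma~\ref{linear}, $V_n(g)\le u(\gamma^2)=n^2C_n^2$. This proves \eqref{up2}.

For \eqref{up4}, put $t:=n\gamma$. The cases $t\le2$ and $t\ge4$ follow from $\Delta_n\le1$ and \eqref{up3}. By \eqref{logder} and \eqref{beyond}, $q_{16/n^2}$ is maximal at $0$, so $wu+16u/n^2\le16$. Trivially $wu+4u/n^2\le8$. Convexity in $t$ now gives $wu+t^2u/n^2\le4t$ for $2\le t\le4$. Consequently
\[
(1+\gamma)(w+a)u\le4t+4\gamma\le2t(2+\gamma).
\]
Lemma~\ref{linear} says that $\int(w+a)^{-1}d\nu_g\le(\gamma^2+a)^{-1}$, and $(1+\gamma)(\gamma^2+a)=\gamma^2(2+\gamma)$. Hence $V_n(g)\le2t/\gamma^2=2n\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}: the whole range}
We first prove the bound at the time where the two extremal examples tie, and then propagate it to earlier and later times. The next lemma handles earlier times.

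\begin{lmm}\label{ptolemy}
Let $g\in H$, $\|g\|=1$ and $N\theta<2\pi$. If $V_N(g)\le N^2C_N^2$, then $V_n(g)\le n^2C_n^2$ for all $n\le N$.
\end{lmm}
\begin{proof}
Write $V_k=V_k(g)$. For $k\ge2$ and $S:=\sum_{j=1}^{k-1}g(X_j)$, stationarity and the Cauchy--Schwarz inequality give
\[
V_k-1=\E\bigl[S\,(g(X_0)+S+g(X_k))\bigr]\le\sqrt{V_{k-1}V_{k+1}} .
\]
The numbers $D_k:=\sin(k\theta/2)/\sin(\theta/2)=kC_k$, $1\le k\le N$, are positive and satisfy $D_{k-1}D_{k+1}=D_k^2-1$. Suppose that $r:=\max_{k\le N}V_k/D_k^2>1$. The maximum is then attained at some $1<k<N$, and there $rD_k^2-1\le r(D_k^2-1)$. This contradicts $r>1$.
\end{proof}

The following two lemmas verify the limiting forms of \eqref{criterion} as $\tau\to\infty$. Define
\[
F_t(\zeta):=\int_0^t(t-y)e^{-\zeta y}\,dy,\qquad K_t(\zeta):=\int_0^te^{-\zeta y}\,dy,\qquad\psi_0(\xi):=\frac{\xi^2-1}{\xi^2+1}.
\]

\begin{lmm}\label{tie}
Let $t=t_*$, $c:=F_t(1)=1-\cos t\approx1.97603$, and
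\[
\kappa:=\frac{2c-t\sin t}{(t-\sin t)^2}\approx0.45334 .
\]
Put $G(\xi):=c-F_t(\I\xi)$ and $W:=\Re G-\kappa\psi_0|G|^2$. Then $W(1)=W'(1)=0$, $W''(1)>0$, and $W(\xi)>0$ for all other $\xi\ge0$.
\end{lmm}
\begin{proof}
We have
\[
G(\xi)=c-\frac{1-\cos t\xi}{\xi^2}+\I\,\frac{t\xi-\sin t\xi}{\xi^2}.
\]
So $W(1)=0$, and the choice of $\kappa$ makes $W'(1)=0$. Put $s:=\xi^2$ and $e_j:=t^{2j+2}/(2j+2)!$. Then
\[
\Re F_t(\I\xi)=\sum_{j\ge0}e_j(-s)^j,\qquad|F_t(\I\xi)|^2=\sum_{j\ge0}\frac{t^2e_j}{j+2}(-s)^j .
\]
Thus $(s+1)W$ is an entire function of $s$. For $j\ge2$, its coefficient of $s^j$ is $(-1)^{j-1}d_j$, where
\[
d_j=\Bigl(2\kappa c-1-\frac{\kappa t^2}{j+1}\Bigr)e_{j-1}+\Bigl(2\kappa c+1-\frac{\kappa t^2}{j+2}\Bigr)e_j .
\]
This function has a double zero at $s=1$. It also vanishes at $s=-1$, because $|G|^2$ continues analytically as $(c-F_t(\I\xi))(c-F_t(-\I\xi))$. Its quotient by $(s+1)(s-1)^2$ is therefore its divided difference at the nodes $s,1,1,-1$:
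\[
\frac{W}{(s-1)^2}=\sum_{j\ge0}(-1)^jd_{j+3}\,Q_j(s),\qquad\text{where }\ \sum_{j\ge0}Q_j(s)x^j=\frac1{(1-sx)(1-x)(1-x^2)}.
\]

Suppose that $0\le s\le5$. Since $Q_0=1$ and $Q_{j+1}=sQ_j+\lfloor(j+3)/2\rfloor$, we have $0<Q_{j+1}\le7Q_j$. For $j\ge7$, the two brackets in $d_j$ lie in $[0.3,0.8]$ and $[2.3,2.8]$, and $e_j/e_{j-1}<1/28$. So $0<d_{j+1}<d_j/7$ for $j\ge7$. The terms of the series with $j\ge4$ thus alternate and decrease in size, and their sum is positive. Direct evaluation gives
\[
d_3\approx0.11369,\qquad d_4\approx0.02915,\qquad d_5\approx0.00364,\qquad d_6\approx0.000281 .
\]
Hence the series is at least
\[
0.113-0.0293(s+1)+0.0036(s^2+s+2)-0.00029(s^3+s^2+2s+2).
\]
This cubic is decreasing, since its derivative has negative discriminant, and it exceeds $0.005$ at $s=5$. This proves all the claims for $s\le5$.

Suppose that $s\ge5$, and write $G=x+\I y$. Then $c-0.4\le x\le c$ and $y^2\le(t+5^{-1/2})^2/s\le11.36/s<(c-0.4)^2$. Since $x+y^2/x$ increases in $x$ for $x\ge|y|$,
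\[
\frac{\kappa|G|^2}{\Re G}\le\kappa\Bigl(c+\frac{y^2}{c}\Bigr)\le0.896+\frac{2.61}{s}<1+\frac2{s-1}=\frac1{\psi_0}.
\]
The strict inequality holds because $2.61/s-2/(s-1)\le0.61/s-2/s^2<0.05$.
\end{proof}

\begin{lmm}\label{increment}
Let $2.9\le t\le4$, $c:=K_t(1)=1-e^{-t}$ and $G(\xi):=c-K_t(\I\xi)$. Then $\Re G>\frac23\psi_0|G|^2$ for all $\xi\ge0$.
\end{lmm}
\begin{proof}
Put $\beta:=-K_t'(1)=1-(1+t)e^{-t}$. Note that $0.944<c<1$ and $0.78<\beta<1$.

First let $\xi\le1$. Define $b(\zeta):=(c-K_t(\zeta))/(\zeta-1)$, and
\begin{align*}
B(\zeta)&:=\frac{\beta-b(\zeta)}{\zeta-1}=\int_0^t\bigl(1-(1+t-y)e^{y-t}\bigr)e^{-\zeta y}\,dy,\\
A(\zeta)&:=\frac{\zeta b(\zeta)-\beta}{\zeta-1}=\int_0^t(t-y)e^{y-t}e^{-\zeta y}\,dy .
\end{align*}
At $\zeta=\I\xi$, expanding the squares gives
\[
2\beta\Re G-\psi_0|G|^2=(1+\xi^2)(|B|^2-|A|^2).
\]
Clearly $|A(\I\xi)|\le A(0)=\beta$. The density defining $B$ is nonnegative, and $\cos(\xi(y-\pi/3))\ge\cos(y-\pi/3)$ for $0\le y\le4$. Also $B(\I)=-\I\beta-\frac12e^{-\I t}+\frac12e^{-t}(1+t-\I t)$. Therefore
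\[
|B(\I\xi)|\ge\Re\bigl(e^{\I\pi/3}B(\I)\bigr)\ge\frac{\sqrt3}2\beta-\frac12\cos\Bigl(t-\frac\pi3\Bigr)\ge\frac{\sqrt3}2\beta+0.139>\beta .
\]
So $\Re G>\psi_0|G|^2/(2\beta)$. This suffices, because $\psi_0\le0$ and $1/(2\beta)<2/3$.

Next let $1\le\xi\le1.4$, and put $k:=\frac23\psi_0\in[0,0.22]$. Since $2.9\le t\xi\le5.6$, we have $\Re G=c-\xi^{-1}\sin t\xi\ge0.7$. Moreover,
\[
|G|^2=|K_t(\I\xi)|^2+2c\Re G-c^2\le4\xi^{-2}+2\Re G-0.89,
\]
and $4k\xi^{-2}\le\frac83(3-2\sqrt2)<0.46$. Hence $\Re G-k|G|^2\ge0.7(1-2k)+0.89k-0.46>0$.

Finally let $\xi\ge1.4$. The point $G$ lies on the circle with center $c+\I/\xi$ and radius $1/\xi$. So $1/G$ lies on the circle with center $(c-\I/\xi)/c^2$ and radius $1/(c^2\xi)$. Consequently
\[
\Re\frac1G\ge\frac1c\Bigl(1-\frac1{c\xi}\Bigr)\ge1-\frac{1.06}{\xi}>0.81\Bigl(1-\frac1\xi\Bigr)\ge\frac23\psi_0 ,
\]
where the last step uses $\xi(\xi+1)/(\xi^2+1)\le(1+\sqrt2)/2$.
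\end{proof}

\begin{proof}[Proof of \eqref{up1}]
For real $x>1$, let $\Phi_x(z):=x+2\sum_{k\ge1}(x-k)_+z^k$. This interpolates linearly between consecutive $\Phi_n$. All limits below are as $\gamma\to0$. They concern scalar functions that depend on the chain only through $\gamma$, so the resulting threshold $\tau_0$ is universal.

Since $\theta/\gamma\to1$, convergence of Riemann sums gives
\[
\tfrac12\gamma^2\Phi_{t\tau}(e^{-\theta\zeta})\to F_t(\zeta)
\]
locally uniformly in $t>0$ and $\zeta\in\mathbb C$. The derivatives in $\zeta$ therefore converge as well. Also $\lambda=e^{-\theta\zeta}$ with $\zeta\to1$. The difference of the two sides of \eqref{tstar} is $F_t(1)-\Re F_t(\I)$, and it is strictly increasing on $[2.9,3]$. So for small $\gamma$ there is a real $x$, with $x\gamma\to t_*$, such that
\begin{equation}\label{xdef}
\Phi_x(\lambda)=\Re\Phi_x(e^{\I\theta}).
\end{equation}

We claim that $\Phi_x$ is good for small $\gamma$. Apply Lemma~\ref{key} to $\Phi=\frac12\gamma^2\Phi_x$, and let
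\[
W_\gamma(\xi):=\bigl(\Re G-\kappa_\gamma\psi|G|^2\bigr)(e^{-\I\theta\xi}),\qquad0\le\xi\le\pi/\theta .
\]
By \eqref{xdef}, $W_\gamma(1)=0$ for any $\kappa_\gamma$. Choose $\kappa_\gamma$ so that $W_\gamma'(1)=0$. Then, in the notation of Lemma~\ref{tie}, $\kappa_\gamma\to\kappa$ and $W_\gamma\to W$ in $C^2$ on bounded intervals. By that lemma, for any fixed $M$ we have $W_\gamma\ge0$ on $[0,M]$ when $\gamma$ is small.

Now let $1<M\le\xi\le\pi/\theta$ and $z=e^{-\I\theta\xi}$. Then $|1-z|\ge2\theta\xi/\pi$, and the coefficients $p_0,p_1$ of $\Phi$ are $O(\gamma)$. Summation by parts gives $|\Phi(z)|\le p_0+2p_1/|1-z|=O(1/\xi)$. Also $0\le\psi(z)\le1/\lambda$. Hence
\[
W_\gamma(\xi)\ge c(1-\kappa c)-O(1/M)-o(1).
\]
Since $\kappa c<0.9$, this is positive for a large fixed $M$ and small $\gamma$. By conjugation symmetry, \eqref{criterion} holds on all of $\T$ with the constant $\kappa_\gamma$. Finally,
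\[
\beta\to-F_{t_*}'(1)=t_*-2+(t_*+2)e^{-t_*}>1.18,
\]
so $2\beta\kappa_\gamma>1$ for small $\gamma$. This proves the claim.

Next, $\Phi_{k+1}-\Phi_k$ is good for all integers $k\in[2.9\tau,4\tau]$ when $\gamma$ is small. Indeed, apply Lemma~\ref{key} with $\kappa=2/3$ to
\[
\Phi=\tfrac12\gamma(\Phi_{k+1}-\Phi_k)=\gamma(\tfrac12+z+\cdots+z^k).
\]
With $t=k\gamma$, we have $\Phi(e^{-\theta\zeta})-K_t(\zeta)\to0$ uniformly in $k$ and locally uniformly in $\zeta$. So $\beta>3/4$ for small $\gamma$. For $\xi\le M$, \eqref{criterion} follows from Lemma~\ref{increment} and the compactness of $[2.9,4]\times[0,M]$. For $\xi\ge M$, it follows from the estimate in the previous paragraph, now with $c=1-e^{-t}$ and $\kappa c<2/3$.

To finish, write $x=m+\alpha$, with $m$ an integer and $0\le\alpha<1$. For small $\gamma$ we have $m\ge2.9\tau$ and $(m+1)\theta<\pi$. Take $g\in H$ with $\|g\|=1$. Since $\Phi_x$ is good, \eqref{xdef} gives
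\[
(1-\alpha)V_m(g)+\alpha V_{m+1}(g)\le(1-\alpha)m^2C_m^2+\alpha(m+1)^2C_{m+1}^2 .
\]
So Lemma~\ref{ptolemy} applies to $g$ with $N=m$ or with $N=m+1$. Hence $\Delta_n\le C_n$ for all $n\le m$. For $m<n\le4\tau$, the polynomial
\[
\Phi_n=\Phi_x+(1-\alpha)(\Phi_{m+1}-\Phi_m)+\sum_{k=m+1}^{n-1}(\Phi_{k+1}-\Phi_k)
\]
is good, so $\Delta_n\le R_n$. Larger $n$ are covered by \eqref{up3}.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}
We include a proof of the following classical fact~\cite{egervary}.

\begin{lmm}\label{univalent}
For $n\ge2$, $\Phi_n$ is injective on the open unit disk.
\end{lmm}
\begin{proof}
Let $z=e^{2\I x}$ with $0<x<\pi/2$, and $D(x):=\sin nx/\sin x$. By \eqref{phi},
\[
\Phi_n(z)=D^2+\I\,\frac{n\sin2x-\sin2nx}{2\sin^2x},\qquad|\Phi_n(z)-1|^2=(D')^2+(n^2-1)(D^2-1).
\]
The imaginary part is positive. Since $D''+2D'\cot x+(n^2-1)D=0$, the last expression has derivative $-4(D')^2\cot x$, so it is strictly decreasing in $x$. Together with conjugation symmetry, this shows that $\Phi_n$ is injective on $\T$. The argument principle completes the proof.
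\end{proof}

\begin{proof}[Proof of \eqref{low1}]
Let $n\ge2$, and apply Lemma~\ref{key} to $\Phi_n$. Fix $|z|<1$. By Lemma~\ref{univalent}, the zeros $\zeta_1,\ldots,\zeta_{n-2}$ of the polynomial
\[
q(\zeta):=\frac{\Phi_n(\zeta)-\Phi_n(z)}{\zeta-z}
\]
satisfy $|\zeta_j|\ge1$. So $(\lambda-\zeta_j)^{-1}$ lies in the disk with diameter $[-1/(1-\lambda),1/(1+\lambda)]$. Since $b(z)=q(\lambda)$ and $B(z)=\gamma q'(\lambda)$,
\[
\Re\frac{B(z)}{b(z)}=\gamma\sum_{j=1}^{n-2}\Re\frac1{\lambda-\zeta_j}\le\frac{n-2}{2\tau-1}\le\frac12 .
\]
By continuity this holds on $\T$. Choose a nonzero $f\in H$ with $\|Lf\|=\gamma\|f\|$, and put $g:=b(P)^{-1}f$. Then \eqref{identity} gives $\ip{G(P)g,g}\le0$, that is, $V_n(g)\ge n^2R_n^2\|g\|^2$.
\end{proof}

\begin{proof}[Proof of \eqref{low2}]
Take unit vectors $f,g\in H$ with $Lf=\gamma g$ and $L^*g=\gamma f$, where $*$ denotes the adjoint in $L^2(\mu)$. Write $f_k:=f(X_k)$, $g_k:=g(X_k)$, and
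\[
\ve_k:=f_{k+1}-Pf(X_k),\qquad\eta_k:=g_k-P^*g(X_{k+1}).
\]
The variable $\ve_k$ is orthogonal to all functions of $X_0,\ldots,X_k$, and $\eta_k$ is orthogonal to all functions of $X_{k+1},X_{k+2},\ldots$. So each of the two sequences is orthogonal. All of these variables have variance $v:=2\gamma\ip{f,g}-\gamma^2$. The pair $(f_k,g_k)$ is a discrete harmonic oscillator driven by them:
\[
f_{k+1}=f_k-\gamma g_k+\ve_k,\qquad g_{k+1}=g_k+\gamma f_{k+1}-\eta_k .
\]
Define
\[
s_j:=\frac{\sin j\theta}{\sin\theta},\qquad r_j:=\frac{2\sin(j\theta/2)\sin((j-1)\theta/2)}{\sin\theta}.
\]
These satisfy $s_0=r_0=0$ and
\[
r_{j+1}=r_j+\gamma s_j,\qquad s_{j+1}=s_j+1-\gamma r_{j+1},\qquad s_n^2+r_n^2+\gamma s_nr_n=n^2C_n^2 .
\]
Put $S:=\sum_{k=0}^{n-1}g_k$ and $Y:=\sum_{k=0}^{n-1}s_{n-1-k}\eta_k$. Induction on $n$, applying the case $n$ to the shifted chain to get the case $n+1$, gives
\[
S+Y=s_ng_0+r_nf_0+\sum_{k=0}^{n-1}r_{n-k}\ve_k .
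\]
By orthogonality, $\E Y^2=v\sum_{j<n}s_j^2$, and
\begin{equation}\label{energy}
\E(S+Y)^2=n^2C_n^2+v\biggl(\frac{s_nr_n}\gamma+\sum_{j=1}^nr_j^2\biggr)=n^2C_n^2+v\sum_{j<n}\Bigl(s_j^2+\frac{r_{j+1}}\gamma\Bigr).
\end{equation}
The last equality follows by summing $(s_{j+1}r_{j+1}-s_jr_j)/\gamma+r_{j+1}^2=s_j^2+r_{j+1}/\gamma$.

We claim that $\sum_{j<n}r_{j+1}/\gamma\ge\frac12\sum_{j<n}s_j^2$. If $n\theta\le\pi$, this holds term by term, because for $1\le j<n$,
\[
\frac{r_{j+1}}\gamma\ge\frac{\sin^2(j\theta/2)}{2\sin^2(\theta/2)}\ge\frac{s_j^2}2 .
\]
If $n\theta>\pi$, then $s_n\le n/4$. Indeed, $s_n\le0$ when $n\theta\le2\pi$, and otherwise $s_n\le\pi/(2\theta)\le n/4$. Hence $\sum_{j<n}r_{j+1}/\gamma=(n-s_n)/\gamma^2\ge3n/(4\gamma^2)$. On the other hand, $\sum_{j<n}s_j^2\le n/\sin^2\theta\le4n/(3\gamma^2)$. This proves the claim.

Now \eqref{energy} gives $\E(S+Y)^2\ge n^2C_n^2+\frac32\E Y^2$. Since $(S+Y)^2\le3S^2+\frac32Y^2$, we get $3V_n(g)\ge n^2C_n^2$.
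\end{proof}

\begin{proof}[Proof of \eqref{low3}]
Consider any sequence of chains and times with $\tau\to\infty$ and $t:=n/\tau\to\infty$. We may assume that $n\Delta_n\le2\tau$. We will find a very accurate approximate eigenvector of $P$ and use it as a test function.

Work in the complexification of $H$, where $\Re\ip{\Phi_k(P)h,h}\le k^2\Delta_k^2\|h\|^2$. Let $T:=\gamma(L^{-1}-\frac12I)$, so that $\|T\|\to1$. Its Hermitian part $\Re T$ is nonnegative, since $\Re\ip{TLf,Lf}=\frac\gamma2(\|f\|^2-\|Pf\|^2)$. By \eqref{phi},
\[
\Phi_n(P)=2n\tau T-2PL^{-1}\sum_{j<n}P^j ,
\]
and Jensen's inequality gives $\|\sum_{j<n}P^j\|\le n\Delta_n\le2\tau$. Hence $0\le\Re T\le\delta:=4/t$.

Let $\sigma(\zeta)$ be the smallest singular value of $T-\zeta$. The skew part of $T$ is a real operator with norm tending to $1$. So it has an eigenvalue $\I\omega$ with $\omega\to1$, and $\sigma(\I\omega)\le\delta$. Also, $\sigma(\zeta)\ge|\Re\zeta|/2$ whenever $|\Re\zeta|\ge2\delta$. Let $\rho:=\sqrt\delta$, and let $\sigma_0$ be the minimum of $\sigma$ on the disk $|\zeta-\I\omega|\le\rho$. If $\sigma_0>0$, then $-\log\sigma(\zeta)=\log\|(T-\zeta)^{-1}\|$ is subharmonic near this disk. The points with $|\Re\zeta|<2\delta$ form a fraction at most $2\rho$ of its boundary. So for large $t$,
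\[
\log\frac1\delta\le\frac1{2\pi}\int_0^{2\pi}\log\frac{2}{\rho|\cos\phi|}\,d\phi+2\rho\log\frac1{\sigma_0}=\log\frac4\rho+2\rho\log\frac1{\sigma_0}.
\]
Thus in all cases $\sigma_0\le e^{-\sqrt t/4}$ for large $t$. Take a unit vector $h$ and a point $\zeta$ of the disk with $\|(T-\zeta)h\|=\sigma_0$. Replace $\zeta$ by $\ip{Th,h}$. This does not increase $\|(T-\zeta)h\|$, and it moves $\zeta$ by at most $\sigma_0$. Then $\zeta\to\I$ and $m:=t\Re\zeta\in[0,4]$.

Put $z:=(2\tau\zeta-1)/(2\tau\zeta+1)$. Then $|z|\le1$, $\tau|1-z|\to1$, and $P-z=\tau(1-z)L(T-\zeta)$. Write $\Phi_k(P)-\Phi_k(z)=q(P)(P-z)$, where $q$ is the quotient polynomial. Its constant coefficient has modulus at most $k^2$, and consecutive coefficients differ by at most $2k$. So $\|q(P)L\|\le3k^2$. For $k\le2n$, it follows that
\[
\ip{\Phi_k(P)h,h}=\Phi_k(z)+O(n^2\sigma_0)=\Phi_k(z)+o(\tau^2).
\]
Now $\arg z=(1+o(1))\gamma$ and $1-|z|^2=(2+o(1))m/n$. So there is an integer $k\in[n,n+7\tau]$ with $z^k=-e^{-m}+o(1)$. By \eqref{phi}, $\Phi_k(z)=2k\tau\zeta-2(\tau^2\zeta^2-\frac14)(1-z^k)$. Since $k/n\to1$,
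\[
k^2\Delta_k^2\ge2\tau^2\bigl(m+1+e^{-m}-o(1)\bigr)\ge(4-o(1))\tau^2 ,
\]
and \eqref{low3} follows.
\end{proof}

\subsection{Proof of Theorem \ref{cont}}
Let $\delta:=T/n$ and $P:=(I+\delta\mathcal L)^{-1}$. This is the transition operator of the process observed at the points of an independent Poisson process of rate $1/\delta$. For $f\in H$ we have $(I-P)f=\delta\mathcal LPf$, and so
\[
\|f\|\le\|Pf\|+\|(I-P)f\|\le(1+\tau/\delta)\|(I-P)f\| .
\]
For large $n$, apply \eqref{up1} with $1+\tau/\delta=1+n/t$ as the relaxation time. As $n\to\infty$,
\[
C_n^2\to\frac{2(1-\cos t)}{t^2},\qquad R_n^2\to\frac{2(t-1+e^{-t})}{t^2}.
\]
By the exponential formula for semigroups, $P^{\lfloor s/\delta\rfloor}g\to e^{-s\mathcal L}g$ for each $s$. Dominated convergence then gives
\[
\frac{\ip{\Phi_n(P)g,g}}{n^2}\to\frac2{T^2}\int_0^T(T-s)\ip{e^{-s\mathcal L}g,g}\,ds=\E\biggl(\frac1T\int_0^Tg(X_s)\,ds\biggr)^2 .
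\]
This proves the first inequality. The second holds because both terms in the maximum are at most $t$. The first term is attained by rotation of $\mathbb R/2\pi\Z$ at speed $1/\tau$, with $g=\cos$. The second is attained by a two-state chain with spectral gap $1/\tau$.\qed

\end{document}
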